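\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ques}[theo]{Question}
\newtheorem{rmk}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\Mat}{\mathrm{M}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}

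\title{Lifting torsion local Galois representations in large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a $p$-adic field. Every mod $p$ representation of $G_K$ lifts to characteristic zero, but a representation modulo $p^n$ need not. We show that for each $\epsilon>0$ there is a constant $C$, independent of $p$, $K$ and $d$, with the following property: a $d$-dimensional representation modulo $p^{Cm}$ is, modulo $p^m$, a direct summand of a characteristic zero representation of dimension at most $(1+\epsilon)d+4$. We also show that no single $C$ works for all $\epsilon$. Both results come from a dimension estimate for the approximate solutions of the equations of a deformation ring.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Lifting a torsion Galois representation to characteristic zero is the first step in relating it to geometry or to automorphic forms. Global lifting theorems for representations modulo $p^n$ are proved in \cite{KR} and \cite{NP}. A global lift restricts to local ones, so the basic case is the absolute Galois group $G_K$ of a finite extension $K/\Qp$.

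Modulo $p$ the local problem is solved. After the work of B\"ockle \cite{Bo} on lifts modulo $p^2$, Emerton and Gee \cite{EG} showed that every $\ov\rho:G_K\to\GL_d(\ov\F_p)$ lifts to $\ov{\mathbf Z}_p$. B\"ockle, Iyengar and Pa\v{s}k\=unas \cite{BIP} showed that its framed deformation ring is a flat complete intersection. Modulo $p^n$, Conti, Demarche and Florence \cite{CDF} lift a class of triangular representations, the Kummer flags. In general there is no lift, even for $d=1$: if $\mu_p\subset K$ and $n\geq3$, consider a character of $K^\times$ sending a generator of $\mu_{p^\infty}(K)$ to $1+p^{n-1}$.

There are two ways around this. One can give up precision. When $d$, $m$ and the coefficient field are fixed, compactness gives an $n$ such that every representation modulo $p^n$ lifts after reduction modulo $p^m$, but it says nothing about the dependence on $d$. One can also increase the dimension, as in \cite[\S5]{CL}, by embedding the representation in copies of the regular representation of its image. The new dimension is then at least the order of that image.

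\begin{ques}\label{question}
How much precision must be given up, and how many dimensions must be added, in order to lift all $d$-dimensional torsion representations of $G_K$, as $d\to\infty$?
\end{ques}

If no dimension is added and the coefficients are fixed, this is the $p$-adic Ulam stability problem of Fournier-Facio \cite{FF}, posed for $G_K$. Adding $o(d)$ dimensions corresponds to flexible stability in the sense of Becker and Lubotzky \cite{BL}. Flexible stability is known for surface groups in permutations \cite{LLM} and for $\mathbf Z^2$ in the operator norm \cite{LS}. The positive $p$-adic results of \cite{FF} concern groups such as virtually free groups and certain Baumslag--Solitar groups. We know of no earlier result on Question \ref{question} that is uniform in $d$.

Write $\cO=\ov{\mathbf Z}_p$ and $\cO_c=\cO/p^c$ for rational $c\geq0$. By a \emph{lattice} we mean a continuous representation of $G_K$ on a finite free $\cO$-module.

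\begin{theo}[Theorem \ref{main}]\label{theo1}
Let $\epsilon>0$. There is a constant $C$, depending only on $\epsilon$, with the following property. Let $K$ be any $p$-adic field, let $m>0$ be rational, and let $M$ be a representation of $G_K$ of rank $d$ over $\cO_{Cm}$. Then there is a lattice $T$ of rank at most $(1+\epsilon)d+4$ such that $M/p^m$ is a direct summand of the $G_K$-module $T/p^m$.
\end{theo}

There is no hypothesis on the residual representation. The shape of this statement cannot be improved.

\begin{theo}[Theorem \ref{lower}]\label{theo2}
Assume that $K$ contains $\mu_p$, and $\mu_4$ if $p=2$. For every integer $n\geq2$ there is an $\epsilon>0$ with the following property. For infinitely many $d$ there is a representation $M$ of rank $d$ over $\cO_n$ such that $M/p^2$ is not a subquotient of $T/p^2$ for any lattice $T$ of rank at most $(1+\epsilon)d$.
\end{theo}

For these fields, then, dividing the precision by $C$ leaves a number of extra dimensions which is linear in $d$. The slope is positive for every $C$ and tends to $0$ as $C\to\infty$.

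The proof of Theorem \ref{theo1} has two steps. First, if $M$ is generated by $\nu$ vectors, we embed it, with corank about $\nu/[K:\Qp]$, in a representation whose deformations with fixed determinant are unobstructed. This is a Galois analogue of the smoothness of framed quiver varieties \cite{Na}. Second, we change $M$ without changing $M/p^m$, so that few vectors generate it up to a small power of $p$. For this we filter $M$ by the submodules generated by the initial segments of a fixed basis and count parameters. Over a field this is the method behind the cell decompositions of Hilbert schemes (cf.\ \cite{ES}, \cite{Re}). Over $\cO_n$ the submodules are not free, and we have to find a scale at which they almost are.

The first step alone gives a statement with no loss of precision.

\begin{theo}[Proposition \ref{extension}]\label{theo3}
Every representation of $G_K$ of rank $d$ over $\cO_n$ embeds in $T/p^n$ for a lattice $T$ of rank at most $d+\lceil d/[K:\Qp]\rceil+1$.
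\end{theo}

\begin{rmk}
As in \cite{EG}, the coefficient field may have to be enlarged. We impose no condition from $p$-adic Hodge theory on $T$. Our constant is $C=(4r)^{r^2}$ with $r=\lceil18/\epsilon\rceil$, and we do not determine the optimal one. We do not prove Theorem \ref{theo2} for the remaining fields $K$.
\end{rmk}

The unobstructed extensions are built in \S2. The dimension estimate, Theorem \ref{estimate}, occupies \S3 and uses only linear algebra over $\cO$. In \S4 we construct a family of torsion representations whose dimension exceeds that of the deformation space. The two main theorems are deduced in \S5.

\subsection{Notations}

Put $G=G_K$, $\kappa=[K:\Qp]$ and $g=\kappa+2$, and let $\chi$ be the cyclotomic character. Let $\fm$ be the maximal ideal of $\cO$ and $\F$ its residue field. A bar denotes reduction modulo $\fm$. The valuation of $p$ is $1$, and we fix compatible powers $p^c$ for $c\in\Q$. We write $t_+=\max(t,0)$. The dimension of a subset of an affine space is that of its Zariski closure.

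A representation over $\cO_c$ is a finite free $\cO_c$-module on which $G$ acts with open kernel. Such representations, like lattices, descend to the ring of integers $\cO_E$ of some finite extension $E/\Qp$, which we enlarge as needed. If $X\cong\bigoplus_i\cO_{b_i}$ is a finitely presented torsion $\cO$-module, its length is $\ell(X)=\sum b_i$.

We use three standard facts (\cite[7.4.1, 7.2.6, 7.3.1]{NSW}). The group $G$ has $g$ topological generators $\gamma_1,\dots,\gamma_g$. If $G$ acts with open kernel on a module $X$ as above, then $H^i(G,X)=0$ for $i>2$, and Tate duality gives
\begin{equation}\label{duality}
H^2(G,X)\cong X(-1)_G .
\end{equation}
Finally $\sum(-1)^i\ell(H^i(G,X))=-\kappa\,\ell(X)$. In terms of cocycles,
\begin{equation}\label{euler}
\ell(Z^1(G,X))=(\kappa+1)\ell(X)+\ell(H^2(G,X)).
\end{equation}
The same formulas hold for representations over $\F$, with dimension in place of length.

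\section{Unobstructed extensions}

This section treats representations with few generators. We show that they lift once a small quotient is attached to them.

\begin{prop}\label{extension}
Let $M$ be a representation of rank $d$ over $\cO_n$ which is generated by $\nu$ elements as an $\cO[G]$-module. Let $s\geq1$ be prime to $p$ with $\kappa s\geq\nu$. Then there is a lattice $T$ of rank $d+s$ and a $G$-equivariant embedding of $M$ in $T/p^n$ with free cokernel.
\end{prop}

One of $\lceil\nu/\kappa\rceil$ and $\lceil\nu/\kappa\rceil+1$ is prime to $p$, so the case $\nu=d$ gives Theorem \ref{theo3}.

\begin{proof}
Choose a lattice $S$ of rank $s$ such that:
\begin{itemize}
\item[(a)] $\ov S$ has no constituent in common with $\ov M(-1)\oplus\ov M\oplus\ov M(1)$;
\item[(b)] $\Hom_G(\ov S,\ov S(1))$ is zero if $\mu_p\not\subset K$, and is one-dimensional otherwise.
\end{itemize}
If $\mu_p\not\subset K$, start from the trivial representation of rank $s$. If $\mu_p\subset K$, start from the Teichm\"uller lift of a fundamental character of the unramified extension of $K$ of degree $s$ and induce it to $G$; the reduction is irreducible. In both cases (b) holds, and a general unramified twist also satisfies (a).

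Let $B$ be the image of $\F[G]$ in $\End(\ov M\oplus\ov M(1))$. For a finite-dimensional $B$-module $X$, condition (a) and duality give $\Hom_G(\ov S,X)=\Ext^2_G(\ov S,X)=0$. Hence the functor $X\mapsto\Ext^1_G(\ov S,X)$ is exact, and it multiplies dimensions by $\kappa s$. It is therefore of the form $P\otimes_B-$ with $P$ projective, and its values on the simple modules show that $P\cong B^{\kappa s}$. So we have a natural isomorphism
$$\Ext^1_G(\ov S,X)\cong X^{\kappa s}.$$
Let $\alpha\in\Ext^1_G(\ov S,\ov M)$ correspond to a tuple that generates $\ov M$, and let
$$0\to\ov M\to\ov Q\to\ov S\to0$$
be the associated extension. A $G$-morphism $\ov M\to\ov M(1)$ which kills $\alpha$ is zero.

Let $\theta:\ov Q\to\ov Q(1)$ be a $G$-morphism. By (a) it induces maps $\theta_M:\ov M\to\ov M(1)$ and $\theta_S:\ov S\to\ov S(1)$. If $\theta_S=0$, then $\theta_M$ kills $\alpha$, so $\theta_M=0$. Then $\theta$ factors through a map $\ov S\to\ov M(1)$, and hence vanishes. By (b) we conclude that $H^0(G,\F(1))\to H^0(G,\End(\ov Q)(1))$ is bijective. Dually, the trace
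\begin{equation}\label{trace}
H^2(G,\End\ov Q)\to H^2(G,\F)
\end{equation}
is bijective.

Since $\Ext^2_G(\ov S,\ov M)=0$, the class $\alpha$ lifts to an extension between any two deformations of $\ov S$ and $\ov M$ over the same Artinian ring. We use this twice. First take the ring $\F[t]/t^2$, the constant deformation of $\ov M$, and the twist of $\ov S$ by $1+tb$, where $b\in H^1(G,\F)$. We get a class in $H^1(G,\End\ov Q)$ of trace $sb$. Hence the trace is surjective on $H^1$.

Next let $\delta$ be the Teichm\"uller lift of $\det\ov Q$. As $p\nmid s$, there is a character $\psi:G\to1+\fm\cO_n$ with $\psi^s\det(M)\det(S)=\delta$ in $\cO_n$. Lift $\alpha$ to an extension $Q$ of $(S/p^n)\otimes\psi$ by $M$. Then $\det Q=\delta$.

Descend $Q$ to $\cO_E/p^n$ and lift it one power of the uniformizer at a time. At each step the trace of the obstruction is the obstruction to lifting $\delta$, which is zero. So a lift exists by \eqref{trace}. By the surjectivity on $H^1$ we can correct it to have determinant $\delta$. The limit is the required lattice.
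\end{proof}

Rescaling turns the extension into a direct sum, as in the theory of weak liftings \cite{ADS}.

\begin{cor}\label{summand}
Let $M$ be a representation of rank $d\geq1$ over $\cO_n$. Suppose that some $\cO[G]$-submodule generated by $\nu$ elements contains $p^aM$, and let $m>0$ satisfy $n\geq2a+2m$. Then $M/p^m$ is a direct summand of $T/p^m$ for a lattice $T$ of rank at most $d+\lceil\nu/\kappa\rceil+1$.
\end{cor}

\begin{proof}
Write $M=\Lambda/p^n$ with $\Lambda$ free over $\cO$, and let $\Lambda'$ be the preimage of the submodule, so that $p^a\Lambda\subset\Lambda'\subset\Lambda$. Then $\Lambda'/p^{n-a}\Lambda'$ is a quotient of that submodule. It is thus a representation over $\cO_{n-a}$ generated by $\nu$ elements. Proposition \ref{extension} gives an action of $G$ on $\Lambda'\oplus\cO^s$, with $s\leq\lceil\nu/\kappa\rceil+1$, by matrices
$$\begin{pmatrix}A_\gamma&B_\gamma\\C_\gamma&D_\gamma\end{pmatrix},\qquad C_\gamma\Lambda'\subset p^{n-a}\cO^s,\qquad(A_\gamma-\tilde\gamma)\Lambda'\subset p^{n-a}\Lambda'.$$
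Here $\tilde\gamma\in\End(\Lambda)$ is any lift of the action of $\gamma$ on $M$. It follows that
$$(A_\gamma-\tilde\gamma)\Lambda\subset p^{2m}\Lambda,\qquad C_\gamma\Lambda\subset p^{2m}\cO^s,\qquad B_\gamma(p^m\cO^s)\subset p^m\Lambda .$$
So $T=\Lambda\oplus p^m\cO^s$ is stable. The action on $T/p^m$ is block diagonal, with first block $M/p^m$.
\end{proof}

\section{Approximate solutions of matrix equations}

We now bound the dimension of a family of torsion representations in terms of the number of generators of its members. We allow general equations, with parameters, because Theorem \ref{theo2} will need them.

Fix integers $d,r\geq1$ and $\tau\geq0$, rational numbers $m>0$ and $n\geq(4r)^{r^2}m$, and a tuple $x^0\in\GL_d(\cO)^g$. Put
$$\cB=x^0+p^m\Mat_d(\cO)^g,\qquad\red:\cB\to\Mat_d(\F)^g,\quad x\mapsto\ov{p^{-m}(x-x^0)}.$$
For $x=(x_1,\dots,x_g)\in\cB$, let $G_x$ be the finite subgroup of $\GL_d(\cO_n)$ generated by the $x_k$. Let $\nu(x)$ be the least number of elements of $\cO_n^d$ that generate an $\cO[G_x]$-module containing $p^{n/4}\cO_n^d$.

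For $0<c\leq n$, an \emph{$x$-bimodule of level $c$} is a finitely generated $\cO$-submodule $\cA\subset\Mat_d(\cO_c)$ which is stable under left and right multiplication by $G_x$. We write $\cA_x$ for its quotient by the span of the elements $x_kAx_k^{-1}-\chi(\gamma_k)A$, where $A\in\cA$ and $1\leq k\leq g$.

\begin{defi}\label{approx}
Let $f(x,t)$ be a finite tuple of polynomials over $\cO$ in the entries of $x$ and in $\tau$ further variables $t$. A tuple $x\in\cB$ is an \emph{approximate solution} of $f$ if there is $t\in\cO^\tau$ such that:
\begin{enumerate}
\item $f(x,t)\equiv0$ modulo $p^n$;
\item for every $x$-bimodule $\cA$ of level $c\leq n$, the image of $\cA^g$ under the differential $\frac{\partial f}{\partial x}(x,t)$ modulo $p^c$ has length at least $\ell(\cA)-\ell(\cA_x)$.
\end{enumerate}
\end{defi}

\begin{theo}\label{estimate}
Let $\nu_0\geq0$. The set of all $\red(x)$, where $x$ is an approximate solution of $f$ with $\nu(x)\geq\nu_0$, has dimension at most
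$$(\kappa+1)d^2+\frac{\kappa+7}{r}\,d^2+d+\tau-\frac{\kappa d}{2}\Big(\nu_0-\frac{2d}{r}-1\Big)_+ .$$
\end{theo}

To prove it we show that each such $x$ is close to one of finitely many varieties over $\ov\Q_p$ of at most this dimension.

\subsection{Varieties over a valuation ring}

\begin{lem}\label{special}
Let $Y\subset\Mat_d(\ov\Q_p)^g$ be Zariski closed. Then $\dim\red(Y\cap\cB)\leq\dim Y$. Equality holds if $Y$ is irreducible and meets $\cB$.
\end{lem}

\begin{proof}
We may assume that $Y$ is irreducible and defined over $E$. Use the coordinates $p^{-m}(x-x^0)$, and take the closure of $Y$ in affine space over $\cO_E$. It is integral, flat and of finite type. Its special fiber is therefore empty or of dimension $\dim Y$, and each $\F$-point of the special fiber lifts to an $\cO$-point.
\end{proof}

\begin{lem}\label{hensel}
Let $F=(F_i)$ be a finite tuple of polynomials over $\cO$ in $D$ variables, let $c>0$, and let $u\in\cO^D$ satisfy $F(u)\equiv0$ modulo $p^{3c}$. Suppose that the image of $dF_u$ modulo $p^c$ has length at least $\lambda c$. Then there are a set $J$ of at least $\lambda$ indices and a point $u'\equiv u$ modulo $p^{2c}$ at which the $F_i$, $i\in J$, vanish and have independent differentials.
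\end{lem}

\begin{proof}
Let $b_1\leq b_2\leq\cdots$ be the valuations of the elementary divisors of $dF_u$, and let $j$ be the number of those less than $c$. Then $j\geq\lambda$, and we may assume $j\geq1$. Choose a $j\times j$ submatrix $Q$ whose determinant has valuation $b_1+\dots+b_j$, and let $J$ be its set of rows. All minors of size $j-1$ have valuation at least $b_1+\dots+b_{j-1}$, so $p^cQ^{-1}$ is integral.

Add $p^{3c}Q^{-1}v$, with $v\in\cO^j$, to the coordinates of $u$ indexing the columns of $Q$. Then $p^{-3c}(F_i)_{i\in J}$ becomes $v_0+v+p^cR(v)$, with $v_0$ and the polynomial $R$ integral. This has a simple zero by Hensel's lemma.
\end{proof}

\subsection{An almost invariant flag}\label{flag}

Let $v_1,\dots,v_d$ be the standard basis of $\cO^d$. Put $s_j=\lceil jd/r\rceil$ for $0\leq j\leq r$, and $z=\lfloor d/r\rfloor$. Vectors are columns and linear forms are rows.

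Fix $x\in\cB$. Let $N_j\subset\cO_n^d$ be the $\cO[G_x]$-module generated by $v_1,\dots,v_{s_j}$, and write
$$\cO_n^d/N_j\cong\bigoplus_{i=1}^d\cO_{b_{j,i}},\qquad0\leq b_{j,i}\leq n.$$
There are $rd$ numbers $b_{j,i}$ with $j\geq1$. One of the $r^2$ disjoint open intervals $((4r)^hm,(4r)^{h+1}m)$, $0\leq h<r^2$, contains at most $z$ of them. Write this interval as $(a,4c)$, so that
$$m\leq a,\qquad c=ra,\qquad4c\leq n.$$
Let $u_j$ be the number of $i$ with $b_{j,i}<4c$. Then $0=u_0\leq\dots\leq u_r=d$ and $u_j\geq s_j$. Set
$$q_j=u_j-u_{j-1},\qquad\Pi=\sum_{i<j}q_iq_j=\sum_ju_{j-1}q_j,\qquad\Sigma=\sum_js_jq_j.$$

\begin{lem}\label{generators}
We have $\nu(x)\leq2\Pi/d+2d/r+1$.
\end{lem}

\begin{proof}
Choose $j$ with $q_j$ maximal. Then $2\Pi=d^2-\sum q_i^2\geq d(d-q_j)$. The module $N_j$ has $s_j\leq u_{j-1}+d/r+1$ generators. Adjoin a lift of a generator of each summand of $\cO_n^d/N_j$ with $b_{j,i}>a$; there are at most $d-u_j+z$ of these. The resulting module contains $p^a\cO_n^d$ and has at most $d-q_j+2d/r+1$ generators. Finally, $a\leq n/4$.
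\end{proof}

Let $N_j^\perp$ be the module of linear forms $\cO_n^d\to\cO_{4c}$ vanishing on $N_j$. It is stable under right multiplication by $G_x$, it decreases with $j$, and its image modulo $\fm$ has dimension $d-u_j$. We can therefore choose a basis $\phi_1,\dots,\phi_d$ of the dual of $\cO^d$ such that $\phi_i$ reduces into $N_j^\perp$ whenever $i>u_j$. Lifting zero coordinates to zero, we arrange that $\phi_i$ then vanishes exactly on $v_1,\dots,v_{s_j}$.

Let $V_j$ be the span of the $\phi_i$ with $i>u_j$, and let $U_j\subset\cO^d$ be its annihilator. The $U_j$ form a flag of direct summands, $N_j\subset U_j$ modulo $p^{4c}$, and
\begin{equation}\label{schubert}
\operatorname{rank}U_j=u_j,\qquad v_1,\dots,v_{s_j}\in U_j.
\end{equation}
The stabilizer of this flag in $\Mat_d(\cO)$ is $\fp=\sum_jU_jV_{j-1}$. It has rank $\sum u_jq_j=d^2-\Pi$.

\begin{lem}\label{defect}
There is $\zeta\in\Mat_{z\times d}(\cO)$ such that, modulo $p^{3c}$, each $N_j^\perp$ is generated by $V_j$ and some of the rows of $\zeta$. Moreover there are $y_k\in\fp$ and $w_k\in\Mat_{d\times z}(\cO)$ with
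$$x_k\equiv y_k+w_k\zeta\pmod{p^{3c}}\qquad(1\leq k\leq g).$$
\end{lem}

\begin{proof}
We have $N_j^\perp\cong\bigoplus_i\cO_{\min(b_{j,i},4c)}$, and $V_j/p^{4c}$ is a direct summand of it. A complement is isomorphic to the sum of the $\cO_{b_{j,i}}$ with $b_{j,i}<4c$. The generators of the summands with $b_{j,i}\leq a$ are killed by $p^a$, hence divisible by $p^{3c}$. At most $z$ generators remain, for all $j$ together. Take lifts of them as the rows of $\zeta$, adding zero rows if needed.

For each $i$, let $j$ be maximal with $u_j<i$. Since $\phi_ix_k\in N_j^\perp$, we can write $\phi_ix_k\equiv\phi_i'+w_i'\zeta$ modulo $p^{3c}$ with $\phi_i'\in V_j$. Define $y_k$ and $w_k$ by $\phi_iy_k=\phi_i'$ and $\phi_iw_k=w_i'$.
\end{proof}

Let $\cA\subset\Mat_d(\cO_c)$ be the span of the products $v\phi$ with $v\in N_j$, $\phi\in N_{j-1}^\perp$ and $1\leq j\leq r$. It is an $x$-bimodule of level $c$, and Lemma \ref{defect} gives
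\begin{equation}\label{inclusion}
\cA\subset\fp+\Mat_{d\times z}(\cO)\,\zeta\pmod{p^c}.
\end{equation}

\begin{lem}\label{length}
We have $\ell(\cA)-\ell(\cA_x)\geq c\,(d^2-\Pi-\Sigma-3d^2/r)$.
\end{lem}

\begin{proof}
The image of $N_j$ in $\cO_c^d$ has length at least $(u_j-z)(c-a)\geq c(u_j-2d/r)$. The module $\cA$ contains the direct sum of the $N_j\phi_i$ with $u_{j-1}<i\leq u_j$. Hence
$$\ell(\cA)\geq c\sum_jq_j(u_j-2d/r)=c\,(d^2-\Pi-2d^2/r).$$
For $\gamma\in G_x$, the classes of $(\gamma v)\phi$ and $v(\phi\gamma)$ in $\cA_x$ differ by a unit. So $\cA_x$ is generated over $\cO$ by the classes of $v_i\phi$ with $s_{j-1}<i\leq s_j$ and $\phi\in N_{j-1}^\perp$. By Lemma \ref{defect} it has at most
$$\sum_j(s_j-s_{j-1})(d-u_{j-1}+z)=\Sigma+zd$$
generators. Thus $\ell(\cA_x)\leq c\,(\Sigma+d^2/r)$.
\end{proof}

\subsection{Proof of Theorem \ref{estimate}}

Let $u=(u_j)$ be a sequence as in \S\ref{flag}, and let $J$ index a subset of the polynomials in $f$. Over $\ov\Q_p$, consider the tuples $(U_\bullet,\zeta,t,y,w)$ of the following kind:
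\begin{itemize}
\item $U_\bullet$ is a flag satisfying \eqref{schubert}, with stabilizer $\fp$;
\item $\zeta\in\Mat_{z\times d}$, $t\in\ov\Q_p^{\,\tau}$, $y\in\fp^g$ and $w\in\Mat_{d\times z}^g$;
\item the functions $f_i(y+w\zeta,t)$, $i\in J$, vanish and have independent differentials with respect to $(y,w)$.
\end{itemize}
They form a variety. Let $Y(u,J)$ be the closure of its image under the map to $y+w\zeta$.

Choose the flag from the top down. Given $U_j$, the space $U_{j-1}$ varies in a Grassmannian of dimension $(u_{j-1}-s_{j-1})q_j$. So the flags depend on at most
$$\sum_j(u_{j-1}-s_{j-1})q_j\leq\Pi-\Sigma+d^2/r+d$$
parameters. For fixed $(U_\bullet,\zeta,t)$, the pairs $(y,w)$ form a smooth variety of dimension $g(d^2-\Pi+zd)-|J|$, or the empty set. Suppose that
\begin{equation}\label{bigJ}
|J|\geq d^2-\Pi-\Sigma-3d^2/r.
\end{equation}
We add these dimensions, together with $zd+\tau$ for $(\zeta,t)$. The terms in $\Sigma$ cancel, and since $g=\kappa+2$ we find
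\begin{equation}\label{dimY}
\dim Y(u,J)\leq(\kappa+1)d^2+\frac{\kappa+7}{r}\,d^2+d+\tau-\kappa\Pi.
\end{equation}

Now let $x$ be an approximate solution, with parameter $t$, and assume $\nu(x)\geq\nu_0$. Attach to it the data of \S\ref{flag}. Consider the polynomial map $F(y,w)=f(y+w\zeta,t)$ on the free module $\fp^g\oplus\Mat_{d\times z}(\cO)^g$. At the point given by Lemma \ref{defect}, it vanishes modulo $p^{3c}$. By \eqref{inclusion}, the image of its differential modulo $p^c$ contains the image of $\cA^g$ under $\frac{\partial f}{\partial x}(x,t)$. Definition \ref{approx} and Lemmas \ref{length} and \ref{hensel} then give a set $J$ satisfying \eqref{bigJ} and a point $x'\in Y(u,J)$ with $x'\equiv x$ modulo $p^{2c}$.

Since $2c>m$, we have $x'\in\cB$ and $\red(x')=\red(x)$. By Lemma \ref{generators}, $\Pi\geq\frac d2(\nu_0-2d/r-1)_+$. There are finitely many pairs $(u,J)$, so the theorem follows from \eqref{dimY} and Lemma \ref{special}. \qed

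\section{Obstructions of high order}

Throughout this section $K$ contains $\mu_p$, and $\mu_4$ if $p=2$. We find residual representations for which most of the obstructions only appear at a high power of $p$. They are truncations of the group algebra, in the spirit of Iarrobino's large families near a power of the maximal ideal \cite{Ia}.

\begin{theo}\label{family}
Let $n\geq2$ be an integer. There are integers $L$ and $d_0$ with the following property. For every $N\geq1$ there is $x^0\in\GL_d(\Zp)^g$, where $d=Nd_0$, such that for $\cB=x^0+p\Mat_d(\cO)^g$:
\begin{enumerate}
\item if $x\in\cB$, any product of $L$ of the matrices $x_k-1$ is divisible by $p$;
\item the set of all $\red(x)$, where $x\in\cB$ and $\gamma_k\mapsto x_k$ defines a representation of $G$ over $\cO_n$, has dimension at least $(\kappa+1)d^2+N^2$.
\end{enumerate}
\end{theo}

Here the generators $\gamma_k$ are chosen as follows. Let $q>2$ be the order of $\mu_{p^\infty}(K)$. By Demushkin's theorem \cite[7.5.12]{NSW}, $g$ is even, and the maximal pro-$p$ quotient of $G$ is the quotient of the free pro-$p$ group $\mathcal F$ on $\gamma_1,\dots,\gamma_g$ by the single relator
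$$\rel=\gamma_1^q[\gamma_1,\gamma_2]\cdots[\gamma_{g-1},\gamma_g].$$
By Gasch\"utz's lemma \cite[2.5.4]{RZ} these elements lift to generators of $G$, which we take as our $\gamma_k$. In the variables $Y_k=\gamma_k-1$,
\begin{equation}\label{relator}
\rel-1=qY_1+\binom q2Y_1^2+\sum_i[Y_{2i-1},Y_{2i}]+(\text{terms of degree}\geq3),
\end{equation}
where the bracket is now the ring commutator. Note that $p$ divides $\binom q2$.

\subsection{The base point}

Let $A=\F_p\langle X_1,\dots,X_g\rangle/(\sum_i[X_{2i-1},X_{2i}])$, a graded algebra. The word $X_1X_2$ does not overlap itself, so the words avoiding it form a basis of $A$ by the diamond lemma \cite{Be}. Hence left multiplication by $X_2$ is injective, and the dimensions $a_j=\dim A_j$ satisfy
\begin{equation}\label{recurrence}
a_{-1}=0,\qquad a_0=1,\qquad ga_j=a_{j+1}+a_{j-1}\quad(j\geq0).
\end{equation}
Put $b=a_0+\dots+a_{n-1}$, and choose $L$ such that $d_0=a_0+\dots+a_{L-1}$ exceeds $nb$.

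Let $V=(A/A_{\geq L})^N$, with the $X_k$ acting by left multiplication. A homogeneous basis of $V$ gives a grading $\fg=\bigoplus_e\fg_e$ of $\fg=\Mat_d(\Zp)$, in which $\fg_e$ raises degrees by $e$. Define
$$\partial:(\fg_e/p)^g\to\fg_{e+1}/p,\qquad\partial\xi=\sum_i\big([X_{2i-1},\xi_{2i}]+[\xi_{2i-1},X_{2i}]\big).$$
The orthogonal of its image for the trace pairing is $\End_A(V)$. This algebra has dimension $N^2a_j$ in degree $j$ for $0\leq j<L$, and is zero in all other degrees. Thus $\partial$ is surjective in positive degrees, and its cokernel in degree $-j$ has dimension $N^2a_j$ for $0\leq j<L$.

The lift below is a Kummer flag in the sense of \cite{CDF}; we give a direct proof.

\begin{lem}\label{base}
There is a representation $\gamma_k\mapsto x^0_k$ of $G$ over $\Zp$ with $x_k^0\in\fg_{\geq0}$ and $x_k^0\equiv1+X_k$ modulo $p\fg+\fg_{\geq2}$.
\end{lem}

\begin{proof}
We may take $N=1$. Modulo $p$, start from the matrices $1+X_k$. By \eqref{relator}, $\rel-1$ then has no component of degree at most $2$. If its lowest component has degree $e\geq3$, we remove it by a correction of degree $e-1$, since $\partial$ is surjective in degree $e$. This produces an action of $G$ on $V$. As $X_2$ is injective on $A$, the invariants of $V/V_{\geq j}$ are $V_{j-1}$, for $1\leq j\leq L$.

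We lift $V/V_{\geq j}$ inductively to a block triangular representation $T_j$ over $\Zp$ with diagonal blocks $\Zp(i)^{a_i}$, $i<j$, starting from $T_1=\Zp$. By \eqref{duality}, $H^2(G,T_j^*(j))=T_j^*(j-1)_G$. This module surjects onto $\Zp^{a_{j-1}}$. Its reduction is dual to the invariants of $V/V_{\geq j}$, so it has dimension $a_{j-1}$. The module is therefore free. Hence every cocycle with values in $T_j^*(j)/p$ lifts to $T_j^*(j)$, and this gives $T_{j+1}$.
\end{proof}

Part (1) of Theorem \ref{family} holds for this $x^0$.

\subsection{Proof of Theorem \ref{family}}

Put $\Fil^w=\bigoplus_ep^{(w-e)_+}\fg_e$. Then $\Fil^w\Fil^{w'}\subset\Fil^{w+w'}$ and $p\Fil^w\subset\Fil^{w+1}$. For variables $\xi^{(e)}\in\fg_e^g$ set
$$x(\xi)=x^0+\sum_ep^{1+(-e)_+}\xi^{(e)}.$$
We compute over the $p$-adic completion of the polynomial ring in the entries of $\xi$. The matrices $x_k(\xi)-1$ lie in $\Fil^1$. So $\rel(x(\xi))-1$ lies in $\Fil^2$ by \eqref{relator}, and it is divisible by $p$ because $\rel(x^0)=1$. We can thus write
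\begin{equation}\label{Phi}
\rel(x(\xi))-1=\sum_ep^{1+(1-e)_+}\Phi_e(\xi),
\end{equation}
where $\Phi_e$ is an integral restricted power series with values in $\fg_e$ and $\Phi_e(0)=0$.

\begin{lem}\label{triangular}
Modulo $p$, the difference $\Phi_{e+1}(\xi)-\partial\xi^{(e)}$ involves only the $\xi^{(e')}$ with $|e'|<|e|$.
\end{lem}

\begin{proof}
Modulo $p$, the quotient of \eqref{Phi} by $p$ is the differential of $\rel$ at $x^0$ applied to $\sum_{e\geq0}\xi^{(e)}$. This differential is $\partial$ plus terms that raise the degree by at least $2$. That settles the case $e\geq0$.

For $e<0$, the class of $\Phi_{e+1}$ modulo $p$ is read off in $\Fil^2/\Fil^3$, where $\rel-1$ equals $qY_1+\sum[Y_{2i-1},Y_{2i}]$. Let $p\lambda$ be the component of degree $0$ of $x^0-1$. Modulo $\Fil^2$ we have
$$Y=X+p(\lambda+\xi^{(0)})+\sum_{e'<0}p^{1-e'}\xi^{(e')}.$$
In degree $e+1$, the terms containing $X$ give $\partial\xi^{(e)}$. The others involve only the $\xi^{(e')}$ with $e<e'\leq0$.
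\end{proof}

Let $t_e$ be the dimension of the kernel of $\partial$ on $(\fg_e/p)^g$. Choose a linear map $\sigma_e:\fg_e^g\to\Zp^{t_e}$ whose reduction is bijective on this kernel. Choose also a linear map $\pi_e$ from $\fg_e$ to a free module whose reduction is bijective on the image of $\partial$. The kernel of $\pi_e$ is zero for $e>0$, and has rank $N^2a_{-e}$ for $-L<e\leq0$.

By Lemma \ref{triangular}, the map
$$\xi\mapsto\big(\sigma_e\xi^{(e)},\ \pi_{e+1}\Phi_{e+1}(\xi)\big)_e$$
is a triangular isomorphism modulo $p$. It is therefore an isomorphism of formal affine spaces over $\Zp$. So the locus $Z$ where all $\pi_e\Phi_e$ vanish is a formal affine space through $\xi=0$, with coordinates $\sigma_e\xi^{(e)}$.

On $Z$ we have $\rel(x(\xi))-1=\sum_{e\leq0}p^{2-e}\Phi_e$ with $\Phi_e\in\ker\pi_e$. This vanishes modulo $p^n$ as soon as the $\Phi_e$ with $-n<e\leq0$ do, which amounts to $bN^2$ scalar equations. In Witt coordinates, these are $nbN^2$ polynomial equations on the affine space $Z(W_n(\F))$, and the origin is a solution. The solution set has codimension at most $nbN^2$. So its image under the coordinate projection to $(\sigma_e\xi^{(e)}\bmod p)_{e\geq0}$ also has codimension at most $nbN^2$.

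Each solution defines a representation of $G$ over $\cO_n$, since the matrices generate a finite $p$-group and satisfy the relation. Moreover $\red(x(\xi))=\sum_{e\geq0}\xi^{(e)}$ modulo $p$. We have thus found a set of reductions, concentrated in degrees $\geq0$, of dimension at least $\sum_{e\geq0}t_e-nbN^2$.

Conjugation by $1+p\eta$ translates $\red(x)$ by $([\ov\eta,\ov x^0_k])_k$. Since $\End_A(V)$ is zero in negative degrees, this tuple has a nonzero component of negative degree whenever $0\neq\ov\eta\in\fg_{\leq-2}\otimes\F$. Let $h_e=h_{-e}$ be the rank of $\fg_e$, and put $P=\sum_{e\geq1}h_e$, so that $d^2=h_0+2P$. For $e\geq0$ we have $t_e=gh_e-h_{e+1}$. The set in part (2) therefore has dimension at least
\begin{equation}\label{count}
\sum_{e\geq0}t_e+\sum_{e\geq2}h_e-nbN^2=gd^2-(gP+h_1)-nbN^2 .
\end{equation}

For $e\geq0$ we have $h_e=N^2\sum_{j=0}^{L-1-e}a_ja_{j+e}$. Then \eqref{recurrence} gives
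$$gh_e=h_{e-1}+h_{e+1}-N^2a_{e-1}\qquad(1\leq e\leq L).$$
Summing over $e$, we get $gP+h_1=d^2-N^2d_0$. So \eqref{count} equals $(\kappa+1)d^2+N^2(d_0-nb)$, and $d_0>nb$. \qed

\subsection{The differential of the relator}

The next lemma holds whether or not $x$ satisfies the relation.

\begin{lem}\label{fox}
Let $x\in\cB$ and let $\cA$ be an $x$-bimodule of any level. The image of $\cA^g$ under the differential of $x\mapsto\rel(x)$ has length $\ell(\cA)-\ell(\cA_x)$.
\end{lem}

\begin{proof}
Write $\rel-1=\sum D_kY_k$ in $\Zp[[\mathcal F]]$. Every cocycle $\beta$ of $\mathcal F$ satisfies $\beta(\rel)=\sum D_k\beta(\gamma_k)$. Let $\mathcal F$ act on $\cA$ by conjugation through $x$. The differential then sends $(A_kx_k)_k$ to $(\sum D_kA_k)\,\rel(x)$. It suffices to show that the $D_k$ generate the same right ideal as the $\gamma_k-\chi(\gamma_k)$, namely $I=\ker(\chi:\Zp[[\mathcal F]]\to\Zp)$.

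By Kummer theory, $H^1(G,\Zp(1))$ surjects onto $H^1(G,\F_p)=\F_p^g$. By Nakayama's lemma, cocycles $G\to\Zp(1)$ take arbitrary values on the $\gamma_k$. They factor through the maximal pro-$p$ quotient, so they kill $\rel$. Hence $D_k\in I$. Let $\mathfrak n$ be the maximal ideal of $\Zp[[\mathcal F]]$. Then $I/I\mathfrak n\cong\mathfrak n/(p,\mathfrak n^2)$. By \eqref{relator}, the images of the $D_k$ in this space are the $Y_k$, up to order and sign. So the $D_k$ generate $I$.
\end{proof}

\section{Lifts to characteristic zero}

We now apply Theorem \ref{estimate} twice: to the equations of a framed deformation ring, and to the relator with an error of small rank. The notation $\cB$, $\red$, $\nu$ is that of \S3.

\begin{lem}\label{equations}
Suppose that $\gamma_k\mapsto x_k^0$ defines a representation of $G$ over $\cO_n$. There is a tuple $f$ of $d^2$ polynomials over $\cO$ in the entries of $x$ such that, for $x\in\cB$, the following are equivalent:
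\begin{enumerate}
\item $f(x)\equiv0$ modulo $p^n$;
\item $\gamma_k\mapsto x_k$ defines a representation of $G$ over $\cO_n$;
\item $x$ is an approximate solution of $f$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R$ be the framed deformation ring over $\cO_E$ of the residual representation $\ov M$. Put $z^1=\dim Z^1(G,\End\ov M)$ and $h^2=\dim H^2(G,\End\ov M)$. The tangent space of $R$ has dimension $z^1$, and $R$ has a presentation over $\cO_E$ with $z^1$ variables and $h^2$ relations (\cite[\S1.6]{Ma}, \cite[\S3]{BIP}). Since the $\gamma_k$ generate $G$, the ring $R$ is also a quotient of the power series ring in the $gd^2$ entries of $x-x^0$. The kernel is then generated by $gd^2-z^1+h^2$ series, and this number is $d^2$ by \eqref{euler}.

Discard the terms of degree greater than $n/m+1$, and call the result $f$. On $\cB$ this changes neither the values nor the differentials modulo $p^n$. So (1) and (2) are equivalent, and (3) implies (1) by definition.

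Assume (2), and let $\cA$ be an $x$-bimodule of level $c$. Evaluating $R$ on $\cO_c[t]/t^2$, we see that the kernel of $df_x$ modulo $p^c$ consists of the tuples $(\beta(\gamma_k)x_k)_k$ with $\beta\in Z^1(G,\Mat_d(\cO_c))$. Such a tuple lies in $\cA^g$ exactly when $\beta$ takes values in $\cA$. By \eqref{euler} and \eqref{duality}, the image of $\cA^g$ has length
$$g\,\ell(\cA)-\ell(Z^1(G,\cA))=\ell(\cA)-\ell(H^2(G,\cA))=\ell(\cA)-\ell(\cA_x).$$
This proves (3).
\end{proof}

\begin{theo}\label{main}
Let $r\geq1$ be an integer, and let $m>0$ and $n\geq(4r)^{r^2}m$ be rational. Let $M$ be a representation of $G$ of rank $d$ over $\cO_n$. Then $M/p^m$ is a direct summand of $T/p^m$ for a lattice $T$ of rank at most $(1+18/r)d+4$.
\end{theo}

\begin{proof}
Let $x^0$ lift the matrices of the $\gamma_k$ on $M$, and let $f$ be as in Lemma \ref{equations}. Let $Y$ be an irreducible component through $x^0$ of the level set $\{x:f(x)=f(x^0)\}$. Then $\dim Y\geq gd^2-d^2=(\kappa+1)d^2$. Every point of $Y\cap\cB$ is an approximate solution, and $\red(Y\cap\cB)$ has dimension at least $(\kappa+1)d^2$ by Lemma \ref{special}.

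Let $\nu_0$ be the least integer greater than $18d/r+3$. Then
$$\frac{\kappa d}2\Big(\nu_0-\frac{2d}r-1\Big)>\frac{8\kappa}r\,d^2+\kappa d\geq\frac{\kappa+7}r\,d^2+d.$$
By Theorem \ref{estimate} with $\tau=0$, the approximate solutions with $\nu(x)\geq\nu_0$ reduce to a set of dimension less than $(\kappa+1)d^2$. So some $x\in Y\cap\cB$ has $\nu(x)\leq18d/r+3$.

This $x$ defines a representation $M'$ over $\cO_n$ with $M'/p^m=M/p^m$. Apply Corollary \ref{summand} to $M'$ with $a=n/4$, which is allowed because $n\geq4m$.
\end{proof}

\begin{rmk}
The proof of Theorem \ref{main} uses only the three facts recalled in \S1.1 and the existence of the lattices $S$ of Proposition \ref{extension}. It therefore applies to the profinite completion of the fundamental group of a closed orientable surface of genus $h\geq2$, with $\kappa=2h-2$ and $\chi=1$. This group has the same cohomology with finite coefficients as the surface. For $S$ one takes a general twist of a residually irreducible representation of a free quotient of rank two.
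\end{rmk}

\begin{theo}\label{lower}
Assume that $K$ contains $\mu_p$, and $\mu_4$ if $p=2$. Let $n\geq2$ be an integer and let $d_0$ be as in Theorem \ref{family}. There is $\epsilon>0$ with the following property. For every $N>2d_0$ there is a representation $M$ of rank $d=Nd_0$ over $\cO_n$ such that $M/p^2$ is not a subquotient of $T/p^2$ for any lattice $T$ of rank at most $(1+\epsilon)d$.
\end{theo}

\begin{proof}
Let $L$ and $x^0$ be as in Theorem \ref{family}, and put
$$r=4(\kappa+7)d_0^2,\qquad n'=(4r)^{r^2},\qquad\epsilon=\frac1{8d_0^2\,g^{Ln'+1}},\qquad z'=\Big\lfloor\frac d{8d_0^2}\Big\rfloor.$$
We use \S3 with $m=1$ and with $n'$ in place of $n$. Consider
$$f(x,t_1,t_2)=\rel(x)-1-t_1t_2,\qquad t_1\in\Mat_{d\times z'},\quad t_2\in\Mat_{z'\times d}.$$
By Theorem \ref{family}(1), we can truncate the series \eqref{relator} to a polynomial without changing the values or the differential of $f$ on $\cB$ modulo $p^{n'}$. By Lemma \ref{fox}, condition (2) of Definition \ref{approx} always holds. Here $\tau=2z'd\leq N^2/4$ and $d<N^2/2$. So Theorem \ref{estimate}, with $\nu_0=0$, shows that the approximate solutions of $f$ reduce to a set of dimension less than $(\kappa+1)d^2+N^2$. By Theorem \ref{family}(2), there is a representation $M$ over $\cO_n$, given by a point of $\cB$ whose reduction lies outside this set.

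Suppose that $M/p^2$ is a quotient of a subrepresentation $T'$ of $T/p^2$, where $T$ has rank $d+s$ and $s\leq\epsilon d$. We may assume that $T'$ is finitely generated, and descend to the self-injective ring $\cO_E/p^2$. As a linear map, $T'\to M/p^2$ has a section and extends to $T/p^2$. So in a suitable basis of $T$, the generator $\gamma_k$ acts by
$$\begin{pmatrix}x_k&B_k\\C_k&D_k\end{pmatrix},$$
where $x_k$ is congruent modulo $p^2$ to the matrix of $\gamma_k$ on $M$. In particular $x\in\cB$, and $x$ is not an approximate solution of $f$.

Let $P\subset\cO_{n'}^d$ be the smallest submodule that is stable under the $x_k$ and contains the columns of the $B_k$. Products of $Ln'$ of the matrices $x_k-1$ vanish modulo $p^{n'}$. So $P$ is generated over $\cO$ by at most $g^{Ln'+1}s\leq z'$ vectors. The submodule $P\oplus\cO_{n'}^s$ of $T/p^{n'}$ is stable under $G$, and $\gamma_k$ acts on the quotient $\cO_{n'}^d/P$ by $x_k$. These matrices generate a $p$-group, so $\rel(x)$ acts trivially on the quotient. The columns of $\rel(x)-1$ thus lie in $P$, which means that $\rel(x)-1\equiv t_1t_2$ modulo $p^{n'}$ for some $t_1,t_2$. So $x$ is an approximate solution of $f$, a contradiction.
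\end{proof}

\end{document}
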